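\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{{\mathcal C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sm}{\setminus}
\newcommand{\id}{{\rm id}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\Hom}{Hom}
\let\sub=\subseteq
\let\phi=\varphi
\let\eps=\varepsilon

\title{On the homology of spaces with ends:\\ a short proof of the Diestel--Spr\"ussel theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Diestel and Spr\"ussel constructed a homology theory for locally compact spaces with ends whose first group, for a locally finite graph, is the topological cycle space. We give a short proof of their theorem in its full generality. The obstruction to excision turns out to be a complex of finite chains, and a retract of its counterpart in ordinary singular homology, so no subdivision has to be adapted to the ends. The groups of a graph are then computed by deleting its edges one at a time.
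\end{abstract}

\section{Introduction}

The classical theorems on the cycle space of a finite graph extend to a locally finite graph~$G$ once the cycle space is redefined. The appropriate group, introduced by Diestel and K\"uhn~\cite{DK}, is the \emph{topological cycle space}~$\C(G)$. It consists of the thin sums of circles in the Freudenthal compactification $|G|$ of~$G$.

Diestel and Spr\"ussel~\cite{Hom1} showed that $\C(G)$ is a quotient of the first singular homology group of~$|G|$, and usually a proper one. In~\cite{Hom2} they went on to define groups $H_n(X)$ for any locally compact Hausdorff space $X$ with a given compactification~$\hat X$. Their chains may be infinite but are locally finite in~$X$, and their simplices may run through $\hat X\sm X$ but have their vertices in~$X$. The main theorem of~\cite{Hom2} says that these groups satisfy the axioms for homology, and that for a connected locally finite graph they are $\Z,\C(G),0,0,\dots$. See \cite{Survey,Thesis} for more background.

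Most of the work in their proof lies in two places. The first is excision. Barycentric subdivision may create vertices outside~$X$, so it is rebuilt in~\cite{Hom2} from `pseudo-linear' simplices with `antennae'. One then has to keep the new simplices small, and to check that infinite chains are mapped to chains. The second is the computation for graphs. It imports three lemmas from~\cite{Hom1}, one of which subdivides a path infinitely often, and it needs a separate argument with the subdivision operators in dimensions above~$1$.

Our purpose is to prove the same theorem without these constructions. The main idea is that excision for a pair $(X,A)$ concerns only simplices that meet the frontier of the closure of~$A$. This frontier is a compact subset of~$X$, so each chain has only finitely many such simplices. The obstruction to excision is therefore a complex of \emph{finite} chains. It differs from the classical obstruction only in that its simplices have their vertices in~$X$. Sliding vertices along paths into~$X$ makes it a retract of the classical complex, and a retract of an acyclic complex is acyclic.

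For graphs we delete the edges one by one. By excision, each deletion has the relative homology of a single edge. A cycle can thus be pushed off every edge in turn, unless it is $1$-dimensional and has a non-zero net flow through some edge. This one argument gives both the injectivity of $H_1(G)\to\C(G)$ and the vanishing of all higher groups. The same sequence of deletions also determines the image of that map.

We assume no result from \cite{DK,Hom1,Hom2}, only the textbook facts recalled in Section~\ref{sec:term}. But several of our ideas have precedents. Moving the vertices of all singular simplices along chosen paths goes back to Eilenberg~\cite{Eilenberg}; the antennae of~\cite{Hom2} serve a similar purpose inside the subdivision. The finiteness at the frontier is used in \cite[Lemma~5]{Hom2}, which is our Lemma~\ref{split}(ii). Edges are also processed in turn in~\cite{Hom2}, for dimensions above~$1$. Our proofs of the axioms other than excision are essentially those of~\cite{Hom2}, and are included for completeness. The sources of Lemma~\ref{realize} are given where it is stated.

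Section~\ref{sec:term} fixes our terminology, and Section~\ref{sec:def} defines the homology and states the theorem. We verify the axioms in Section~\ref{sec:axioms}, dualize them in Section~\ref{sec:cohom}, and treat graphs in Section~\ref{sec:graphs}.

\section{Terminology and classical facts}\label{sec:term}

Our notation follows \cite{Hatcher} for topology and \cite{Diestel} for graphs. The word `boundary' is reserved for chains; the closure of a set minus its interior is its \emph{frontier}. A singular simplex \emph{lives in} a set if its image lies in that set, and \emph{meets} a set if its image does. We write $S(Y)$ for the ordinary singular chain complex of a space~$Y$. Besides standard homological algebra and the cellular homology of finite graphs, we use the following facts.

\begin{description}
\item[Small simplices.] If the interiors of $U,V\sub Y$ cover $Y$, then the complex $S(Y)/(S(U)+S(V))$ is acyclic \cite[Proposition~2.21]{Hatcher}.
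\item[Prisms.] Let $h$ be a homotopy from $f$ to~$g$. For a singular $n$-simplex $\sigma$, let $P\sigma$ be the alternating sum of the restrictions of $h\circ(\sigma\times\id)$ to the $n+1$ simplices in the standard triangulation of $\Delta^n\times[0,1]$. Then $\partial P+P\partial=g_\sharp-f_\sharp$ \cite[proof of Theorem~2.10]{Hatcher}.
\item[Dimension.] The covering dimension of a compact Hausdorff space $Z$ does not increase when we pass to a closed subspace, and $\dim(Z\times[0,1])\le\dim Z+1$. If $\dim Z=0$ then $Z$ is totally disconnected, and only the empty space has dimension~$-1$. If $Z$ is metrizable and has a basis of open sets with finite frontiers, then $\dim Z\le 1$. See~\cite{Engelking}.
\end{description}

Graphs may have parallel edges, but every edge has two distinct endvertices. We regard a graph as a $1$-complex in which each edge $e$ is oriented by a fixed homeomorphism $\theta_e\colon[0,1]\to e$. Let $G$ be connected and locally finite. Its Freudenthal compactification $|G|$ is compact and metrizable. An end $\omega$ has a basis of open neighbourhoods indexed by the finite vertex sets~$S$: take the component of $G-S$ in which $\omega$ lives, together with its ends and the open edges joining it to~$S$. The frontier of this neighbourhood lies in~$S$. In particular, $\dim|G|\le1$.

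A \emph{circle} is a homeomorphic image of $S^1$ in~$|G|$; it contains every edge whose interior it meets. An oriented circle defines a function $E(G)\to\Z$, which is $1$ or $-1$ on the edges it traverses forwards or backwards, respectively, and $0$ on all other edges. A family of functions $E(G)\to\Z$ is \emph{thin} if on each edge only finitely many of them are non-zero. The \emph{cycle space} $\C(G)$ consists of the sums of thin families of functions defined by oriented circles.

\section{The homology of a space with ends}\label{sec:def}

The definitions in this section are those of \cite[Section~4]{Hom2}, in slightly different notation.

A \emph{space with ends} is a disjoint union $X=\bigsqcup X_k$ of locally compact Hausdorff spaces, given together with $\hat X=\bigsqcup\hat X_k$, where $\hat X_k$ is a Hausdorff compactification of~$X_k$. The points of $\hat X\sm X$ are its \emph{ends}. A closed set $A\sub X$ is again a space with ends, with $\hat A$ its closure in~$\hat X$. The pair $(X,A)$ is \emph{admissible} if the frontier of $\hat A$ in $\hat X$ lies in~$X$. A~\emph{standard map} $f\colon(X,A)\to(Y,B)$ is a continuous map $\hat X\to\hat Y$ with $f^{-1}(Y)=X$ and $f(A)\sub B$.

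Call a singular simplex in $\hat X$ \emph{rooted} if it maps all vertices to~$X$. A family of rooted $n$-simplices is \emph{admissible} if it lives in finitely many of the $\hat X_k$, and every compact subset of $X$ meets only finitely many of its members. An \emph{$n$-sum} is a formal integer combination of an admissible family. Two sums are identified if each simplex has the same total coefficient in both; the \emph{simplices of} a sum are those whose total coefficient is not zero. With the usual boundary operator, the sums form a chain complex~$L(X)$. The finite sums form a subcomplex $F(X)\sub S(\hat X)$.

An $n$-simplex is \emph{degenerate} if it factors through a compact Hausdorff space of dimension at most $n-1$. Thus no $0$-simplex is degenerate, and degenerate $1$-simplices are constant. Let $D_n(X)$ be the group of $n$-sums all of whose simplices are degenerate. In~\cite{Hom2}, the elements of $F_n(X)+D_n(X)$ are called good, and a \emph{chain} is a good sum plus the boundary of a good sum. So the group of $n$-chains is
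\begin{equation}\label{chains}
  C_n(X)=F_n(X)+D_n(X)+\partial D_{n+1}(X).
\end{equation}
These groups form a subcomplex $C(X)$ of $L(X)$. If $X$ is compact, then $C(X)=S(X)$.

The space through which a degenerate $n$-simplex factors can be replaced by the image of $\Delta^n$ in it. Hence, for closed $A\sub X$, a simplex living in $\hat A$ is degenerate in $\hat A$ if and only if it is degenerate in~$\hat X$. In particular, $C(A)\sub C(X)$. For admissible pairs let $C(X,A):=C(X)/C(A)$, and let $H_n(X,A)$ be the $n$th homology group of this complex. We write $H_n(X)$ when $A$ is empty.

Here is the result we shall prove. Its two parts are spelled out in Theorems \ref{homotopy}--\ref{excision} and Theorem~\ref{graphs}.

\begin{theorem}[Diestel and Spr\"ussel~\cite{Hom2}]\label{main}
  The groups $H_n(X,A)$ form a homology theory for admissible pairs and standard maps. If $X$ is a connected locally finite graph and $\hat X=|X|$, then $H_0(X)\cong\Z$ and $H_1(X)\cong\C(X)$ canonically, and $H_n(X)=0$ for $n>1$.
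\end{theorem}

Given a sum $c$, let $c|_A$ be obtained from it by deleting all the simplices that do not live in~$\hat A$.

\begin{lemma}\label{split}
  Let $(X,A)$ be an admissible pair, and let $A':=X\sm\interior\hat A$. Then
  \begin{enumerate}[\rm(i)]
  \item $C(X)=F(X)+C(A)+C(A')$;
  \item $c|_A\in C(A)$ for every $c\in C(X)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  As $X$ is dense in $\hat X$, the closure $\hat A'$ of $A'$ is $\hat X\sm\interior\hat A$. So $\hat A\cap\hat A'$ is the frontier $K$ of~$\hat A$. Each $K\cap\hat X_k$ is a compact subset of~$X$, so only finitely many simplices of any given sum meet~$K$. All its other simplices, having connected images, live in $\hat A$ or in~$\hat A'$. Thus $D_n(X)\sub F_n(X)+D_n(A)+D_n(A')$ for all~$n$, and (i) follows from~\eqref{chains}.

  For (ii), write $c=u+a+a'$ as in~(i). Then $c|_A=u|_A+a+a'|_A$. The last term is finite, since its simplices live in~$K$. So all three terms lie in~$C(A)$.
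\end{proof}

\section{Verifying the axioms}\label{sec:axioms}

All pairs in this section are admissible. We begin with induced maps, which are conveniently treated together with homotopies.

\begin{theorem}[Homotopy]\label{homotopy}
  Every standard map $f\colon(X,A)\to(Y,B)$ induces, functorially, homomorphisms $f_*\colon H_n(X,A)\to H_n(Y,B)$. If $f$ and $g$ are homotopic through such maps, then $f_*=g_*$.
\end{theorem}

\begin{proof}
  Let $h\colon\hat X\times[0,1]\to\hat Y$ be a homotopy through standard maps from $f$ to~$g$; for the first assertion take it to be constant. Let $(\sigma_i)$ be an admissible family, living in a finite union $M$ of sets~$\hat X_k$. The compact set $h(M\times[0,1])$ meets only finitely many~$\hat Y_l$. If $U\sub Y$ is compact, then $h^{-1}(U)\cap(M\times[0,1])$ projects to a compact subset of~$X$, which meets only finitely many~$\sigma_i$. Hence the simplices $f\sigma_i$, the simplices $g\sigma_i$, and the simplices of the prisms $P\sigma_i$, all of which are rooted, form admissible families. So $f_\sharp$, $g_\sharp$ and $P$ are defined on $L(X)$, and satisfy $\partial P+P\partial=g_\sharp-f_\sharp$ there.

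  All three maps preserve finite sums. They also preserve degeneracy: if $\sigma$ factors through~$Z$, then so do $f\sigma$ and $g\sigma$, while the simplices of $P\sigma$ factor through $Z\times[0,1]$. By \eqref{chains} and the identity $P\partial d=g_\sharp d-f_\sharp d-\partial Pd$, they therefore take chains to chains. Likewise they take $C(A)$ to~$C(B)$. Thus $f_\sharp$ and $g_\sharp$ induce chain homotopic maps $C(X,A)\to C(Y,B)$. Functoriality holds already for simplices.
\end{proof}

\begin{theorem}[Long exact sequence]\label{exact}
  There is an exact sequence
  \[
    \cdots\to H_n(A)\to H_n(X)\to H_n(X,A)\xrightarrow{\ \partial\ }H_{n-1}(A)\to\cdots,
  \]
  natural with respect to standard maps.
\end{theorem}

\begin{proof}
  This is the homology sequence of $0\to C(A)\to C(X)\to C(X,A)\to0$.
\end{proof}

\begin{theorem}[Disjoint unions]\label{unions}
  If $X=\bigsqcup X_\alpha$, $\hat X=\bigsqcup\hat X_\alpha$ and $A=\bigsqcup A_\alpha$, then the inclusions induce isomorphisms $\bigoplus_\alpha H_n(X_\alpha,A_\alpha)\to H_n(X,A)$.
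\end{theorem}

\begin{proof}
  Every sum lives in finitely many $\hat X_\alpha$, so $C(X,A)=\bigoplus_\alpha C(X_\alpha,A_\alpha)$.
\end{proof}

The dimension axiom holds because a point is compact. It remains to prove excision.

\begin{theorem}[Excision]\label{excision}
  Let $(X,A)$ be an admissible pair, and let $B\sub X$ be a closed set such that the interiors of $\hat A$ and $\hat B$ cover~$\hat X$. Then $(B,A\cap B)$ is admissible, and its inclusion in $(X,A)$ induces isomorphisms $H_n(B,A\cap B)\to H_n(X,A)$ for all~$n$.
\end{theorem}

Fix $X$, $A$ and $B$ as in the theorem, and let $K\sub X$ be the frontier of~$\hat A$. (The frontier of $\hat B$ may contain ends.) Call a simplex \emph{small} if it lives in $\hat A$ or in~$\hat B$, and put
\[
  Q:=F(X)\big/\big(F(A)+F(B)\big).
\]
This is a free chain complex, with the rooted simplices that are not small as a basis.

\begin{lemma}\label{acyclic}
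  The complex $Q$ is acyclic.
\end{lemma}

\begin{proof}
  We construct a chain map $r\colon S(\hat X)\to F(X)$ that fixes every rooted simplex and takes small simplices to small simplices or to~$0$. Then $r$ induces a left inverse of the natural map $Q\to S(\hat X)/(S(\hat A)+S(\hat B))$. The latter complex is acyclic by the theorem on small simplices, and hence so is~$Q$.

  For every end $\omega$ from which there is a path in $\hat X$ to a point of~$X$, choose such a path~$p_\omega$, inside $\hat B$ if possible. If it meets~$K$, stop it at its first point in~$K$; it then still ends in~$X$. We parametrize $p_\omega$ by $[0,1]$.

  Let $\sigma$ be a singular $n$-simplex in~$\hat X$. If the path component containing it misses~$X$, put $r\sigma:=0$. Otherwise, modify $\sigma$ as follows at each vertex $v_i$ of $\Delta^n$ for which $\omega:=\sigma(v_i)$ is an end. If $n=0$, replace $\omega$ with~$p_\omega(1)$. If $n>0$, consider the corner $\{t\in\Delta^n\mid t_i\ge\frac12\}$. It is a cone with apex~$v_i$, consisting of the points $(1-s)x+sv_i$ with $x\in\Delta^n$, $x_i=\frac12$ and $s\in[0,1]$. On this corner let
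  \[
    (r\sigma)\big((1-s)x+sv_i\big):=
    \begin{cases}
      \sigma\big((1-2s)x+2sv_i\big)&\text{if }s\le\frac12,\\
      p_\omega(2s-1)&\text{if }s\ge\frac12.
    \end{cases}
  \]
  Outside these corners let $r\sigma$ agree with~$\sigma$. Distinct corners meet only in their bases, where nothing has changed. So $r\sigma$ is a continuous map, and it is rooted. A face of $\Delta^n$ either misses the corner at $v_i$ or meets it in its own corner at~$v_i$, where the same rule applies. Hence $r$ commutes with taking faces, and is a chain map. It clearly fixes rooted simplices.

  Now let $\sigma$ be small, with $r\sigma\ne0$. The image of $r\sigma$ lies in the union of that of $\sigma$ and the paths $p_\omega$ at its vertices. If $\sigma$ lives in~$\hat A$, then so do these paths, because they stop on reaching~$K$. Suppose then that $\sigma$ lives in $\hat B$ but not in~$\hat A$, and let $\omega$ be an end at one of its vertices. If $\omega\notin\hat A$, then $p_\omega$ stays in $\hat X\sm\interior\hat A\sub\hat B$, again because it stops on reaching~$K$. If $\omega\in\hat A$, then $\sigma$ meets~$K$, so there is a path in $\hat B$ from $\omega$ to~$X$, and $p_\omega$ was chosen in~$\hat B$. Thus $r\sigma$ is small in every case.
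\end{proof}

\begin{proof}[Proof of Theorem~\ref{excision}]
  Every end in $\hat A\cap\hat B$ is an interior point of $\hat A$ and lies in the closure of~$B$, so it lies in the closure of $A\cap B$. Hence this closure is $\hat A\cap\hat B$. Its frontier in $\hat B$ lies in $K\cap\hat B\sub B$, so $(B,A\cap B)$ is admissible. Lemma~\ref{split}(ii) for this pair gives $C(A)\cap C(B)=C(A\cap B)$. Therefore $C(B,A\cap B)\to C(X,A)$ is injective, with cokernel $C(X)/(C(A)+C(B))$.

  The natural map from $Q$ to this cokernel is surjective by Lemma~\ref{split}(i), since $A'\sub B$. It is injective because all the simplices of an element of $C(A)+C(B)$ are small. We thus have an exact sequence
  \begin{equation}\label{ses}
    0\to C(B,A\cap B)\to C(X,A)\to Q\to0,
  \end{equation}
  and the theorem follows from Lemma~\ref{acyclic}.
\end{proof}

\section{Cohomology}\label{sec:cohom}

For an abelian group $\Gamma$, let $H^n(X,A;\Gamma)$ be the cohomology of $\Hom(C(X,A),\Gamma)$. The dual axioms, also established in~\cite{Hom2}, can be read off from the proofs above.

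The chain homotopy $P$ dualizes, and $\Hom(-,\Gamma)$ turns direct sums into products. This gives the axioms for homotopy and disjoint unions. By Lemma~\ref{split}(ii), the map $c\mapsto c|_A$ splits the sequence $0\to C(A)\to C(X)\to C(X,A)\to0$ in each degree. Its dual is therefore exact, which gives the natural long exact sequence of a pair. Finally, as $Q$ is free, \eqref{ses} also splits in each degree and has an exact dual. Since $\Hom(Q,\Gamma)$ is acyclic by Lemma~\ref{acyclic} and the universal coefficient theorem, excision follows.

\section{The homology groups of a graph}\label{sec:graphs}

From now on, $X$ is a connected locally finite graph and $\hat X=|X|$. As $\dim\hat X\le1$, every simplex of dimension at least $2$ is degenerate. Thus
\begin{equation}\label{allsums}
  C_n(X)=L_n(X)\qquad\text{for all }n\ge2.
\end{equation}

For an edge $e$, let $f_e\colon\hat X\to\RR/\Z$ send $\theta_e(t)$ to $t$ and all points outside $e$ to~$0$. Given a path $\sigma$ in~$\hat X$, lift $f_e\sigma$ to a path $\tilde\sigma$ in $\RR$ and put $w_e(\sigma):=\tilde\sigma(1)-\tilde\sigma(0)$. This number is additive under concatenation, and it is $0$ if $\sigma$ misses the interior of~$e$. So $w_e$ extends linearly to $S_1(\hat X)$ and to~$L_1(X)$. It vanishes on boundaries, because every $2$-simplex in $\RR/\Z$ lifts to~$\RR$. Write $w(c)$ for the function $e\mapsto w_e(c)$. For a cycle~$c$, the number $w_e(c)$ is the winding number of its image under~$f_e$, so $[c]\mapsto w(c)$ is the canonical map of \cite[Section~7]{Hom2}.

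\begin{theorem}\label{graphs}
  Let $X$ be a connected locally finite graph, and $\hat X=|X|$.
  \begin{enumerate}[\rm(i)]
  \item Every $0$-chain is finite, and adding up coefficients induces an isomorphism $H_0(X)\to\Z$.
  \item The map $[c]\mapsto w(c)$ is an isomorphism $H_1(X)\to\C(X)$.
  \item $H_n(X)=0$ for all $n>1$.
  \end{enumerate}
\end{theorem}

If $X$ is finite, this is the familiar computation of its singular homology. So assume that $X$ is infinite. Enumerate its edges as $e_0,e_1,\dots$ in such a way that each $e_i$ with $i>0$ has an endvertex $u_i$ on an earlier edge, and let $u_0$ be an endvertex of~$e_0$. Put
\[
  A_i:=e_i\cup e_{i+1}\cup\cdots.
\]
These are closed subgraphs, $A_0=X$, and every compact subset of $X$ misses $A_i$ for all large~$i$.

\begin{lemma}\label{sweep}
  Let $z\in C_n(X)$ be a cycle, where $n\ge1$. If $n=1$, assume that $w(z)=0$. Then $z$ is a boundary.
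\end{lemma}

\begin{proof}
  The pair $(A_i,A_{i+1})$ is admissible, since $\hat A_i=\hat A_{i+1}\cup e_i$. Let $B_i$ be the union of the edges of $A_i$ that meet~$e_i$. This is a compact neighbourhood of $e_i$ in~$\hat A_i$, so Theorem~\ref{excision} identifies $H_n(A_i,A_{i+1})$ with the ordinary homology of $(B_i,B_i\cap A_{i+1})$. This pair consists of a finite graph and a subgraph containing all its edges except~$e_i$. By cellular homology, $H_n(A_i,A_{i+1})$ is therefore trivial for $n\ge2$, while for $n=1$ it is mapped injectively to $\Z$ by $w_{e_i}$, which reads off the coefficient of~$e_i$.

  Put $z_0:=z$, and suppose we have a cycle $z_i\in C_n(A_i)$ homologous to $z$ in~$X$. If $n=1$, then $w_{e_i}(z_i)=w_{e_i}(z)=0$. So for every $n\ge1$ the class of $z_i$ in $H_n(A_i,A_{i+1})$ is zero. This means that
  \[
    z_i=z_{i+1}+\partial y_i\qquad\text{with }z_{i+1}\in C_n(A_{i+1})\text{ and }y_i\in C_{n+1}(A_i).
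  \]
  Then $z_{i+1}$ is a cycle homologous to~$z$, and we can continue.

  Every compact subset of $X$ meets only finitely many of the $A_i$, so $y:=\sum_iy_i$ is an $(n+1)$-sum. By \eqref{allsums} it is a chain. For every $i$, the sum $z-\partial y=z_i-\partial\sum_{j\ge i}y_j$ lives in~$\hat A_i$. But no rooted simplex lives in every~$\hat A_i$. Hence $z=\partial y$.
\end{proof}

It remains to find the image of~$w$. For a set $U$ of vertices, let $\eps_U(e)$ be $1$ if the oriented edge $e$ leaves~$U$, $-1$ if it enters~$U$, and $0$ otherwise. Call a function $\phi\colon E(X)\to\Z$ \emph{balanced} if $\sum_e\eps_U(e)\phi(e)=0$ whenever $\eps_U$ has finite support. Thin sums of balanced functions are balanced.

\begin{lemma}\label{balanced}
  If $z\in S_1(\hat X)$ is a cycle, then $w(z)$ is integer-valued and balanced.
\end{lemma}

\begin{proof}
  Each $w_e(z)$ is an integer, because modulo $\Z$ it is the value of $f_e$ on $\partial z=0$. Suppose that $\eps_U$ has finite support. Let $h$ be $0$ on~$U$, $1$ on all other vertices, and linear on edges. Then $h$ is constant near each end, so it extends continuously to~$\hat X$. Modulo $\Z$ it equals $\sum_e\eps_U(e)f_e$. Hence $\sum_e\eps_U(e)w_e(\sigma)=h(\sigma(1))-h(\sigma(0))$ for every path~$\sigma$, and these differences cancel in a cycle.
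\end{proof}

In our last lemma, the equivalence of (a) and (b) is the oriented form of the cut criterion of Diestel and K\"uhn~\cite{DK}. The implication from (a) to (c), and the idea of inserting loops at the pauses of another loop, are from~\cite{Hom1}; see also \cite[Section~3]{Survey}. Using the sets $A_i$ we can prove everything at once, and without a normal spanning tree.

\begin{lemma}\label{realize}
  The following are equivalent for a function $\phi\colon E(X)\to\Z$:
  \begin{enumerate}[\rm(a)]
  \item $\phi\in\C(X)$;
  \item $\phi$ is balanced;
  \item $\phi=w(\sigma)$ for a loop $\sigma$ in $\hat X$ based at a vertex.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The function defined by an oriented circle is $w(\alpha)$, for a loop $\alpha$ going once round it. So both (a) and (c) imply (b), by Lemma~\ref{balanced}.

  Assume (b). We choose loops $\gamma_i$ in $A_i$, based at~$u_i$, so that the balanced function $\phi_i:=\phi-\sum_{j<i}w(\gamma_j)$ vanishes on $e_0,\dots,e_{i-1}$. If $\phi_i(e_i)=0$, let $\gamma_i$ be constant. Otherwise $e_i$ lies on a finite circle in~$A_i$. Indeed, if not, delete the interior of $e_i$ from $A_i$ and let $U$ be the vertex set of the component containing~$u_i$. The support of $\eps_U$ then consists of $e_i$ and some earlier edges, so $\phi_i$ is not balanced. Let $\gamma_i$ wind round that circle so that $w_{e_i}(\gamma_i)=\phi_i(e_i)$. Now $\phi=\sum_iw(\gamma_i)$, and this sum is thin because $\gamma_i$ lies in~$A_i$. This proves~(a).

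  For (c), say that a loop \emph{pauses} at a point if it maps some non-trivial interval to it. Let $\lambda_i$ be a loop in $A_i$ that runs through~$\gamma_i$ and then along $e_i$ and back, pausing at both endvertices of~$e_i$. Let $\sigma_0$ be the constant loop at~$u_0$. Obtain $\sigma_{i+1}$ from $\sigma_i$ by running through $\lambda_i$ during a pause at~$u_i$, leaving $\sigma_i$ unchanged at all other times. Such a pause exists since, by induction, $\sigma_i$ pauses at all the endvertices of $e_0,\dots,e_{i-1}$. We have $w(\sigma_i)=\sum_{j<i}w(\gamma_j)=\phi-\phi_i$. Moreover, for all $j\ge i$ and $t\in[0,1]$,
  \begin{equation}\label{cauchy}
    \text{$\sigma_i(t)$ and $\sigma_j(t)$ are equal or lie in the same component of $A_i$.}
  \end{equation}

  Fix a metric on $\hat X$, and let $\delta>0$. Cover the compact set of ends by finitely many open sets of diameter less than $\delta$ whose frontiers are finite subsets of~$X$. These frontiers and the uncovered points together form a compact subset of~$X$, which $A_i$ misses for large~$i$. Every component of $A_i$ then lies in one of the open sets, and so has diameter less than~$\delta$. By~\eqref{cauchy}, the $\sigma_i$ therefore converge uniformly to a loop $\sigma$ based at~$u_0$.

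  Given an edge $e=e_k$, let $i>k$. As $f_e$ vanishes on~$A_i$, \eqref{cauchy} yields $f_e\sigma_j=f_e\sigma_i$ for all $j\ge i$, and hence $f_e\sigma=f_e\sigma_i$. Thus $w_e(\sigma)=\phi(e)-\phi_i(e)=\phi(e)$, proving~(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{graphs}]
  (i) As $D_0(X)=0$ and $\partial D_1(X)=0$, we have $C_0(X)=F_0(X)$ and $\partial C_1(X)=\partial F_1(X)$. The assertion follows since $X$ is path-connected.

  (ii) Write a given $1$-cycle as $c=u+d+\partial d'$ according to~\eqref{chains}. The simplices of $d$ are constant, so $u$ is a finite cycle with $w(u)=w(c)$. By Lemmas \ref{balanced} and~\ref{realize}, $w(c)\in\C(X)$. So $w$ induces a homomorphism $H_1(X)\to\C(X)$. It is surjective by Lemma~\ref{realize}, since a loop based at a vertex is a cycle in $F_1(X)$, and it is injective by Lemma~\ref{sweep}.

  (iii) This is Lemma~\ref{sweep} for $n>1$.
\end{proof}

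This completes the proof of Theorem~\ref{main}.

\end{document}
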